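\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Concordance rigidity of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the positive knots whose Seifert graph is a subdivision of a 3-connected graph are linearly independent in the topological concordance group, and that each of them is the only positive knot in its smooth concordance class. The same tools show that concordant positive or alternating knots with a generic Alexander polynomial are S-equivalent.
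\end{abstract}
\maketitle

\section{Introduction}

Positive torus knots are linearly independent in the concordance group~\cite{Li}. It is natural to ask how much of this rigidity is shared by all positive knots. Stoimenow conjectured that a concordance class contains only finitely many of them and proved this for special alternating knots~\cite{St}. Baader, Dehornoy and Liechti settled the conjecture~\cite{BDL}. One would like to replace ``finitely many'' by ``at most one''. For fibred positive knots, the smooth version of this statement would follow from the Slice-Ribbon Conjecture~\cite{Ba}, see also~\cite{AR}. We prove it for a large class of non-fibred ones.

Call a knot \emph{polyhedral} if it has a positive diagram whose Seifert graph is a subdivision of a 3-connected simple graph. Such a diagram is special alternating. Knots are oriented throughout, and concordances are locally flat unless we say otherwise.

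\begin{theorem}\label{T1}
Polyhedral knots are linearly independent in the topological concordance group. Moreover, if a positive knot $J$ is concordant to a polyhedral knot $K$ and $g(J)\le g(K)$, then $J$ is isotopic to $K$.
\end{theorem}

The condition on the genus is automatic if $J$ is special alternating, since then $|\sigma(J)|=2g(J)$. It is also automatic if the concordance is smooth, since the smooth 4-genus of a positive knot is its genus~\cite{Ru}. So a polyhedral knot is the only positive knot in its smooth concordance class. Polyhedral knots are abundant: by Stoimenow and Vdovina~\cite{SV}, they and their mirror images make up asymptotically all alternating knots of any fixed genus $g\ge2$, ordered by crossing number.

Theorem~\ref{T1} makes no assumption on the Alexander polynomial, and it takes orientations into account. For instance, a non-invertible polyhedral knot is independent of its reverse. In comparison, the correction terms of the double branched cover determine an alternating knot up to mutation~\cite{Gr}, but they are smooth invariants and cannot see reversal.

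Our second result needs no diagram. Call a knot $K$ of genus $g\ge2$ \emph{generic} if its Alexander polynomial $\Delta_K$ satisfies the following conditions:
\begin{enumerate}
\item[(i)] it is irreducible of degree $2g$;
\item[(ii)] no quotient of two distinct roots is a root of unity;
\item[(iii)] some automorphism of the splitting field inverts every root.
\end{enumerate}
The degree of $\Delta_K$ is $2g$ for all positive, alternating and fibred knots~\cite{Cr}. The other conditions hold whenever the Galois group has the largest possible order $2^gg!$. By Hilbert's irreducibility theorem, this is the case for almost all Alexander polynomials of degree $2g$. We write $-K$ for the reverse of the mirror image of $K$.

\begin{theorem}\label{T2}
If a connected sum of generic knots is topologically slice, then its summands can be arranged in pairs $K_i,K_j$ with $K_i$ S-equivalent to $-K_j$. In particular, concordant generic knots are S-equivalent.
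\end{theorem}

So among generic knots, the integral Blanchfield pairing itself is a concordance invariant, and not only its Witt class. Classical arguments of Kervaire and Gilmer give an isomorphism of \emph{rational} Alexander modules; see Boninger~\cite{Bo} for their application to positive knots. The model for Theorem~\ref{T2} is Miyazaki's theorem that fibred knots with irreducible Alexander polynomials pair off in a homotopy ribbon sum~\cite{Miy}.

Both proofs use the first higher-order Alexander module of Cochran, Orr and Teichner~\cite{COT,Co}. For our knots it is a form of the Magnus representation of a homology cylinder, as in Goda and Sakasai~\cite{GS}. Its determinant is expressed by the torsion of the complement of a Seifert surface. Cha, Friedl and Kim~\cite{CFK} used the irreducible factors of such torsions to study homology cobordism of homology cylinders, and our parity argument is inspired by theirs. For positive knots, Juh\'asz, K\'alm\'an and Rasmussen~\cite{JKR} identified this torsion with the sum of the lattice points of a polytope. We need to factor such sums.

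Let $R$ be a finite set. A \emph{base polytope} is a polytope $P\subset\RR^R$ with integral vertices whose edges are parallel to vectors $e_u-e_v$. Let $\Gamma_P$ be the graph on $R$ in which $u$ and $v$ are joined if $P$ has an edge parallel to $e_u-e_v$, and let $f_P=\sum_{x\in P\cap\ZZ^R}z^x$.

\begin{theorem}\label{T3}
If $|R|\ge3$ and $\Gamma_P$ is 2-connected, then the Laurent polynomial $f_P$ is irreducible over $\QQ$. It remains so after roots of the variables are adjoined.
\end{theorem}

For matroids, the first assertion is known~\cite{COSW}. Section~2 introduces the module and describes it for positive knots. Theorems~\ref{T3}, \ref{T1} and~\ref{T2} are proved in Sections~3, 4 and~5, in this order.

\section{The second Alexander module}

Let $K$ be a non-trivial knot with $\deg\Delta_K=2g(K)$. Let $S$ be a Seifert surface of minimal genus and $Y$ its exterior. Let $M$ be the zero-surgery on $K$, and $\hat S\subset M$ the capped surface. The lifts of $\hat S$ cut the infinite cyclic cover $M_\infty$ into rational homology products. The Alexander module $A=H_1(M_\infty;\ZZ)$ is torsion-free as a group~\cite{Cw}, so it embeds in $H=A\otimes\QQ$.

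We lift $Y$ between $S$ and $tS$ and identify both $H_1(S;\QQ)$ and $H_1(Y;\QQ)$ with $H$. The intersection form $\omega$ of $S$ is $t$-invariant. With suitable sign conventions, the Seifert form is
\begin{equation}\label{seifert}
s(x,y)=\omega\big((1-t)^{-1}x,y\big).
\end{equation}
On $H_1(Y)\times H_1(S)$, it is the linking pairing.

Let $U$ be a $\QQ[t^{\pm1}]$-module of finite dimension on which $t-1$ is invertible, and let $H\to U$ be a module map. Write $z^h$ for the element of the group ring $\QQ[U]$ given by $h\in U$. The field $\KK=\Frac\QQ[U]$ carries the automorphism $t$ and the involution $\overline{z^h}=z^{-h}$. The \emph{second Alexander module} is
\[V=H_1(M_\infty;\KK),\]
with the semilinear action of $t$ given by the meridian. By a \emph{submodule} we mean a $t$-invariant $\KK$-subspace.

By Nakayama's lemma, the inclusion of a lift of $\hat S$ in $M_\infty$ is a homology equivalence over the local ring of $\QQ[U]$ at the trivial character. It is therefore one over any algebra over that ring. In particular $V=H_1(\hat S;\KK)$, and $V$ carries a non-degenerate, $t$-invariant, skew-hermitian intersection form. Replacing $K$ by $-K$ leaves $A$, $H$ and $V$ unchanged and reverses the sign of the forms.

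\subsection{Lagrangians}
The following lemma is a version of Milnor duality~\cite{Mil}; compare \cite[Theorem~4.4]{COT}.

\begin{lemma}\label{lagr}
Let $K_1,\dots,K_m$ be knots as above whose connected sum is slice. There are a module $U$ and maps $H_i\to U$ such that
\begin{enumerate}
\item every eigenvalue of $t$ on $U$ is a root of some $\Delta_{K_i}$;
\item the kernel of $\bigoplus H_i\to U$ is a Lagrangian for $\bigoplus\omega_i$;
\item $\bigoplus V_i$ has a Lagrangian submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue the exterior of a slice disc to the standard cobordism between $\bigsqcup M_i$ and the zero-surgery on the sum. The resulting 4-manifold $W$ has boundary $\bigsqcup M_i$ and Euler characteristic zero, and each meridian generates $H_1(W)=\ZZ$.

Let $U$ be any quotient of $H_1(W_\infty;\QQ)$. The group $\pi_1W$ maps to $U\rtimes\ZZ$. Since $t-1$ is invertible on $U$, base paths can be chosen so that all meridians have the same image. Over the Ore field $\KK(t)$, the groups $H_0(W)$ and $H_1(W)$ vanish, by \cite[Proposition~2.10]{COT} applied to $W$ relative to a meridian. Duality and the Euler characteristic then show that $W$ is acyclic over $\KK(t)$.

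Hence $H_*(W_\infty;\KK)$ has finite dimension. Duality over the principal ideal domain $\KK[t^{\pm1}]$ gives
\[\dim H_j(W_\infty,\partial W_\infty;\KK)=\dim H_{3-j}(W_\infty;\KK).\]
As for a 3-manifold, the exact sequence of the pair shows that the kernel $L$ of $\bigoplus V_i\to H_1(W_\infty;\KK)$ has half dimension. By transversality~\cite{FQ}, $\bigsqcup\hat S_i$ bounds a 3-manifold in $W$ that lifts to $W_\infty$. The classes that die in this 3-manifold form a Lagrangian contained in $L$. So $L$ is Lagrangian.

The choice $U=0$ shows that the kernel of $\bigoplus H_i\to H_1(W_\infty;\QQ)$ is Lagrangian. Now take for $U$ the sum of those primary components of $H_1(W_\infty;\QQ)$ that belong to factors of the $\Delta_{K_i}$. Projecting to $U$ does not change this kernel.
\end{proof}

\subsection{The torsion of a positive knot}\label{torsion}
Let $K$ be positive, and let $S$ come from a reduced positive diagram. It has minimal genus~\cite{Cr}, and $Y$ is a handlebody. The \emph{torsion} $f\in\ZZ[H_1(Y)]$ is the determinant of the Fox matrix of $\pi_1S\to\pi_1Y$, defined up to units. By duality, the other side of $S$ gives $\bar f$; see~\cite{FJR}.

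Suppose first that the Seifert graph $G$ has no cut vertex. Then the diagram is special, and $G$ is a plane bipartite graph, with black and white vertices. Let $R$ be its set of regions. Linking with the cycles $\partial r$, for $r\in R$, identifies $H_1(Y)$ with
\[\Lambda=\{x\in\ZZ^R:\textstyle\sum_r x_r=0\}.\]
For $T\subset R$, write $x(T)=\sum_{r\in T}x_r$. Let $\mu(T)$ be the number of black vertices on the regions in $T$, minus the number of components of $T$. Here two regions count as adjacent if they share a black vertex. The function $\mu$ is submodular~\cite{Ka}, and
\[P=\{x:\ x(R)=\mu(R),\ x(T)\le\mu(T)\text{ for all }T\}\]
is a base polytope. By \cite[Theorem~1.1]{JKR}, we have $f=f_P$ up to a unit, for one of the two choices of colour. The other choice gives a translate of $-P$.

In general, $S$ is an iterated Murasugi sum of such surfaces, one for each block of the Seifert graph. Then $H_1(Y)$ is the direct sum of their lattices, and $f$ is the product of their torsions \cite[Section~1]{JKR}.

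The \emph{determinant} of a submodule $L\subset V$ is the element $\delta\in\KK^*$ with $tw=\delta w$, where $w$ generates the top exterior power of $L$. It is defined up to factors $t(u)/u$.

\begin{lemma}\label{det}
Let $K$ be positive and $H\subset U$. The determinant of $V$ is $\bar f/f$, up to a unit of $\ZZ[U]$. The determinant of any submodule is represented by a unit $\delta$ of $\ZZ[U][1/f\bar f]$ whose value at the trivial character is a product of eigenvalues of $t$ on $U$.
\end{lemma}

\begin{proof}
Put the base point on $\partial S$. The module $C=H_1(S,*;\ZZ[U])$ is free of rank $2g$, and $V=\ker(\partial\colon C\otimes\KK\to\KK)/\langle\lambda\rangle$, where $\lambda$ is the class of $\partial S$. The matrix of $t$ on $C\otimes\KK$ is the quotient of the two Fox matrices. It is invertible over $\ZZ[U][1/f\bar f]$ and has determinant $\bar f/f$. Moreover, $t$ fixes $\lambda$ and commutes with $\partial$. This proves the first claim.

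A submodule of $V$ has the same determinant as its preimage $\tilde L\subset\ker\partial$. The ring $\ZZ[U]$ is a directed union of Laurent polynomial rings, and coprime elements of one of them stay coprime in the larger ones. So the top exterior power of $\tilde L$ has a generator $w\in\bigwedge^rC$ with coprime coordinates. The coordinates of $tw=\delta w$ are coprime over $\ZZ[U][1/f\bar f]$. Thus $\delta$ is a unit of this ring.

Finally, expand $w$ as a power series by setting $z^h=e^h$. Its term of lowest order is an eigenvector of $t$ in $\bigwedge^rH\otimes\operatorname{Sym}(U)$, with eigenvalue $\delta(1)$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

We use standard properties of base polytopes \cite[Chapter~44]{Sch}. Their faces, their integral Minkowski summands and their intersections with integral boxes are base polytopes. The face maximising $x(T)$ is the product of a base polytope in $\RR^T$ and one in $\RR^{R\setminus T}$. If $T'\subset T$, then $x(T')$ and $x(T)$ can be maximised simultaneously. A lattice point that does not maximise a linear function can be improved by a step $e_u-e_v$. We also need the following fact.

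\smallskip
\noindent$(*)$ \emph{If $u\ne v$ lie in the same component of $\Gamma_P$, then $P$ contains two lattice points that differ by $e_u-e_v$.}
\smallskip

Indeed, intersect $P$ with a unit cube containing a general point of $P$. This gives a translate of a matroid polytope with the same affine span. So $u$ and $v$ lie in a common circuit of the matroid, and two of its bases differ by exchanging $u$ and $v$.

The blocks of $\Gamma_P$ span independent subspaces, and every edge of $P$ is parallel to one of these. Hence $P$ is the direct sum of base polytopes corresponding to the blocks, and $f_P$ is the product of their polynomials. A block with two vertices contributes a \emph{segment polynomial} $[\ell]_a=1+a+\dots+a^{\ell-1}$, with $a=z_u/z_v$. We call the other factors \emph{block polynomials}.

We prove the theorem by induction on $|R|$. Let $\Gamma_P$ be 2-connected, and suppose that $f=f_P$ has a non-trivial factorisation $f=gh$ in $\QQ[\Lambda']$, for a lattice $\Lambda'\supset\Lambda$ of the same rank. By Gauss's lemma, we can take $g,h\in\ZZ[\Lambda']$. Their Newton polytopes satisfy $P=P_g+P_h$. By induction, the block polynomials of all base polytopes of smaller dimension are irreducible.

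\smallskip
\emph{Step 1. Every non-trivial factor of $f$ has a Newton polytope of full dimension.}
Suppose that an irreducible factor $q$ does not. Then $q$ divides the polynomial of a proper face. So it is a block polynomial, or divides a segment polynomial, on a set $I\subsetneq R$. It divides the polynomial of every \emph{slice} of $P$, obtained by fixing the coordinates outside $I$ at integer values.

We claim that all slices are translates of a single polytope $P_I$. If $|I|\ge3$, this follows from the induction hypothesis. If $I=\{u,v\}$, the numbers of lattice points in the slices have a common divisor $k\ge2$. From any slice we can reach the face maximising $x_u+x_v$ by steps $e_u-e_w$ or $e_v-e_w$. Each step passes between adjacent rows of a base polygon in the coordinates $u,v,w$. The lengths of such rows differ by at most one, so they are equal. The final face is a product, so all its slices have the same length. This proves the claim.

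It follows that $f_{P_I}$ divides $f$, and $P=P_I+P'$ for a base polytope $P'$. Since $\Gamma_P$ is 2-connected, two distinct elements of $I$ are joined by a path in $\Gamma_{P'}$. By $(*)$, some slice of $P$ contains two different translates of $P_I$. This is a contradiction.

\smallskip
\emph{Step 2. On every edge of $P$, one of $g$ and $h$ restricts to a monomial.}
Let $f_0=[\ell]_a$ be the polynomial of the edge. Write $a=\xi^n$, with $\xi$ primitive in $\Lambda'$. Choose a generic integral linear function that vanishes on $\xi$ and is minimal on the edge. Specialising along it turns $f$ into $\sum_{k\ge0}f_k(\xi)y^k$, and similarly for $g$ and $h$. Each non-zero $f_k$ is a power of $\xi$ times some $[j]_a$. The polynomial $f_0=g_0h_0$ has simple roots.

Suppose that $g_0$ is not a monomial. By Step~1, there is a least $k$ such that $g_0$ does not divide $f_k$. Write $f_k=\xi^i[j]_a$. Since $h_0$ is prime to $g_0$, reducing $f=gh$ modulo $g_0$ gives $f_k\equiv g_kh_0$. The extreme coefficients of $g_0$ are $\pm1$. So the sum of $p(\zeta)/g_0'(\zeta)$ over the roots $\zeta$ of $g_0$ is an integer, for every $p\in\ZZ[\xi^{\pm1}]$. Taking $p=\xi^{-i-1}g_k$, we find that
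\[
\sum_{g_0(\zeta)=0}\frac{\zeta^{-i}f_k(\zeta)}{\zeta f_0'(\zeta)}
=\sum_{g_0(\zeta)=0}\frac{\zeta^{nj}-1}{n\ell}
\]
is an integer.

The non-zero terms on the right have negative real part, and there is at least one. In particular $\ell\nmid j$, so the same sum over all roots of $f_0$ equals $-1$. Therefore $g_0$ vanishes at every root of $f_0$ with $\zeta^{nj}\ne1$, and in particular at $e^{2\pi\sqrt{-1}/n\ell}$. If $h_0$ were not a monomial, it would vanish there too. This contradicts the simplicity of the roots.

\smallskip
\emph{Step 3. Normalisation.}
Translate so that $f\in\ZZ[\Lambda]$ and $0$ is a vertex of $P_g$. A character of $\Lambda'/\Lambda$ fixes $f$ and sends $g$ to a complex factor of $f$ with the same Newton polytope. By Step~2, this factor is prime to $h$, so it equals $g$. Hence $g,h\in\ZZ[\Lambda]$.

By induction and Step~2, on each proper face the factors $g$ and $h$ share out the block and segment polynomials of $f$. Thus corresponding proper faces of $P_g$ and $P_h$ span independent subspaces. After a change of sign, $g$ and $h$ have coefficient $1$ at every lattice point on the boundary of their polytopes.

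\smallskip
\emph{Step 4. The contradiction.}
Take a facet of $P_g$, maximising $x(T)$, say. The corresponding face of $P_h$ is a vertex, which we move to $0$. Grade by the drop in $x(T)$, so that $g=g_0+g_1+\cdots$ and $h=1+h_1+\cdots$. The part of degree one of $f$ is $g_1+g_0h_1$.

The edges of $P_h$ at $0$ have directions $e_u-e_v$, with $u\notin T$ and $v\in T$. The polynomial $h_1$ is the sum of the corresponding monomials. These directions span, so they form a connected bipartite graph on $R$. Since $|R|\ge3$, two of them share an endpoint. Replacing $P$ by $-P$ if necessary, we may assume that they are $e_u-e_v$ and $e_{u'}-e_v$.

Suppose that $|T|\ge2$. The facet is a product, so by $(*)$ it contains lattice points $x$ and $x+e_u-e_{u'}$ that maximise $x(T\setminus\{v\})$ on $P_g$. The point $x+e_u-e_v$ has coefficient at least $2$ in $g_0h_1$, and hence a negative coefficient in $g$. But it also maximises $x(T\setminus\{v\})$, so it is not in the interior of $P_g$. This contradicts Step~3.

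If $T=\{v\}$, then $h_1$ contains all the directions $e_u-e_v$. Take an edge of $P_g$ that leaves the facet. Its first lattice point outside the facet has coefficient $1$ in $g_1$ and at least $1$ in $g_0h_1$. This is impossible, because the coefficients of $f$ are at most $1$.\qed

\section{Proof of Theorem~\ref{T1}}

Let $K$ be polyhedral, with Seifert graph $G$ and torsion $f=f_P$ as in Section~\ref{torsion}. We first study $P$.

\begin{lemma}\label{poly}
The graph $\Gamma_P$ is 3-connected, and $P$ is not centrally symmetric.
\end{lemma}

\begin{proof}
For $T\subset R\setminus\{u,v\}$, the number
\[\ell(T)=\mu(T+u)+\mu(T+v)-\mu(T+u+v)-\mu(T)\]
is the length of a possibly degenerate edge of $P$ in the direction $e_u-e_v$. By the definition of $\mu$, it equals $\max(n+m-1,0)$. Here $n$ counts the black vertices that lie on $u$ and $v$ but on no region of $T$, and $m$ counts the components of $T$ adjacent to both $u$ and $v$.

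Let $u$ and $v$ share an edge of $G$. By 3-connectivity, they meet in a single path $\gamma$ between two branch vertices. Let $y$ be an end of $\gamma$, and let $T_y$ be the set of the other regions at $y$. These regions meet $\gamma$ only in $y$. Consecutive regions around $y$ share an edge, and hence a vertex of each colour. Therefore
\[\ell(\emptyset)=\#\{\text{black vertices of }\gamma\}-1,\qquad
\ell(T_y)=\#\{\text{black vertices of }\gamma-y\}.\]
The second number is positive for at least one end $y$. So $\Gamma_P$ contains the simple graph underlying the dual of $G$, which is 3-connected.

If $P$ were centrally symmetric, the two colours would give translates of the same polytope, and hence the same numbers $\ell(T)$. Then both $\gamma$ and $\gamma-y$ would have as many black as white vertices, which is absurd.
\end{proof}

\begin{lemma}\label{torelli}
Let $K'$ have a reduced positive diagram whose Seifert graph $G'$ has no cut vertex, and let $f'$ be its torsion. Suppose that a $t$-equivariant isometry $\theta\colon(H,\omega)\to(H',\omega')$ sends $f$ to $f'$ or $\bar f'$, up to a unit. Then $K'$ is isotopic to $K$.
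\end{lemma}

\begin{proof}
The map $\theta$ matches the vectors $\pm(e_u-e_v)$ given by the edges of $\Gamma_P$ with those given by the edges of $\Gamma_{P'}$. It thus induces an isomorphism of cycle matroids. By Whitney's theorem~\cite{Ox}, this isomorphism comes from a bijection $r\mapsto r'$ of the vertex sets. So $\theta(e_u-e_v)=\pm(e_{u'}-e_{v'})$ for each edge of $\Gamma_P$. The sign is constant along every cycle, and hence constant.

By \eqref{seifert}, $\theta$ preserves the Seifert form. The cycles $\partial r$ are dual to the coordinates of $H_1(Y)$ under this form. So $\theta(\partial r)=\pm\partial r'$, again with a constant sign, and
\[s(\partial u,\partial v)=s'(\partial u',\partial v')\quad\text{for all }u,v\in R.\]

Direct each edge of the dual graph $G^*$ along the two strands at the corresponding crossing. For $u\ne v$, the number $|s(\partial u,\partial v)|$ counts the edges from $u$ to $v$, in a suitable convention~\cite{MS}. So $G^*$ and $G'^*$ are isomorphic directed graphs. The underlying simple graph is 3-connected. Hence parallel edges are consecutive in both embeddings, and by Whitney's uniqueness theorem a homeomorphism of $S^2$ carries $G^*$ to $G'^*$ and $r$ to $r'$.

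The directions of the edges alternate around every vertex. So this homeomorphism either preserves all of them or reverses all of them. In the second case $s$ would be symmetric, whereas $\omega\ne0$. Thus it carries one oriented knot projection to the other. Both diagrams are positive, so they define the same knot: a reflection of the projection is realised by turning the diagram over in space.
\end{proof}

Now suppose that $K_1\#\cdots\#K_m$ is concordant to $J_1\#\cdots\#J_n$. Assume that the $K_i$ are polyhedral, that the $J_j$ are non-trivial positive knots, and that $\sum g(J_j)\le\sum g(K_i)$. Apply Lemma~\ref{lagr} to the knots $K_i$ and $-J_j$. Write $H_K=\bigoplus H(K_i)$ and $H_J=\bigoplus H(J_j)$.

The symmetrised Seifert form of a special alternating knot is definite. So $t$ preserves a definite form on $H_K$, and by \eqref{seifert} no non-zero submodule of $H_K$ is isotropic. The Lagrangian kernel of $H_K\oplus H_J\to U$ therefore projects injectively to $H_J$. Since $\dim H_J\le\dim H_K$, it is the graph of an isometry. We can thus regard $H_K=H_J$ as a submodule of $U$. All eigenvalues of $t$ on $U$ have modulus one.

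Let $f=f_P$ be the torsion of $K_1$. By Lemma~\ref{poly} and Theorem~\ref{T3}, it is a prime element of $\QQ[U]$. The polytope $P$ spans $H(K_1)$, and $f(1)>1$. Since $f(1)$ is the leading coefficient of $\Delta_{K_1}$ up to sign, $t$ has infinite order on $H(K_1)$. So no non-trivial power of $t$ carries $P$ to a translate of $\pm P$. As $P$ is not centrally symmetric, the primes $t^kf$ and $t^k\bar f$, for $k\in\ZZ$, are pairwise non-associate.

For $u\in\KK^*$, put
\[\nu(u)=\sum_{k\in\ZZ}\ord_{t^kf}(u),\qquad \bar\nu(u)=\sum_{k\in\ZZ}\ord_{t^k\bar f}(u).\]
These sums are finite, because the polytopes $t^kP$ are all isometric and only finitely many of them can be summed inside a given Newton polytope. Both functions vanish on elements $t(u)/u$. Applied to determinants, they therefore define invariants of modules, additive in exact sequences.

By Lemma~\ref{det}, we have $\nu(V(K_1))=-1$. Let $L_1$ be any submodule of $V(K_1)$. Its determinant is a unit of $\ZZ[U]$ times $f^a\bar f^{\,b}$. The value at the trivial character is $\pm f(1)^{a+b}$, and it has modulus one. So $a+b=0$, that is,
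\begin{equation}\label{balance}
\bar\nu(L_1)=-\nu(L_1).
\end{equation}

We claim that some $t^kf$ or $t^k\bar f$ divides the torsion of a summand other than $K_1$. Suppose not. Then, by Lemma~\ref{det}, $\nu$ and $\bar\nu$ vanish on every submodule of the other summands. Let $L$ be a Lagrangian submodule of the direct sum $\mathcal V$ of all the second Alexander modules. It has a filtration whose quotients are submodules of the summands, so it satisfies \eqref{balance}. The quotient $\mathcal V/L$ is the conjugate dual of $L$, so $\nu(\mathcal V/L)=-\bar\nu(L)=\nu(L)$. We obtain
\[-1=\nu(\mathcal V)=2\nu(L).\]
This is absurd, and the claim follows.

Every torsion is a product of segment polynomials and of block polynomials, and the latter are irreducible by Theorem~\ref{T3}. So $t^kf$ or $t^k\bar f$ is a block polynomial of another summand, up to a unit. Its Newton polytope spans $H(K_1)$. This summand cannot be another $K_i$, because the sum $H_K$ is direct. So it is some $J_j$, and $H(K_1)\subset H(J_j)$.

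If $m=n=1$, then $H(K_1)=H(J_1)$, and this block polynomial is the whole torsion of $J_1$. The Seifert graph of $J_1$ then has a single block. Lemma~\ref{torelli} shows that $J_1$ is isotopic to $K_1$. The unknot is excluded by the signature, so this proves the second statement of the theorem.

A non-trivial relation between polyhedral knots can be written as a concordance as above, in which all the knots are polyhedral and no $K_i$ is isotopic to a $J_j$. The signature shows that both sides have the same genus, and in particular that neither is empty. The torsion of $J_j$ is irreducible and its polytope spans $H(J_j)$. So $H(K_1)=H(J_j)$, and Lemma~\ref{torelli} shows that $J_j$ is isotopic to $K_1$. This contradiction proves the first statement.\qed

\section{Proof of Theorem~\ref{T2}}

Let $K_1,\dots,K_m$ be generic knots with slice sum, and let $U$ be given by Lemma~\ref{lagr}. Each $H_i$ is simple and not isotropic, so it embeds in $U$. An eigenvalue $\alpha$ of $t$ on $U$ is conjugate to $\alpha^{-1}$. By (ii), no power $\alpha^k$ with $k\ne0$ is rational. So no line in $U$, or in a quotient of $U$, is periodic under $t$. This has two consequences.

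\smallskip
\noindent(D) \emph{If a module is defined over $\Frac\QQ[H]$ for a submodule $H\subset U$, then so are its submodules.}
\smallskip

Indeed, take the Pl\"ucker coordinates of a submodule to be coprime elements of the group ring of a complement of $H$, with coefficients in $\Frac\QQ[H]$. They are unique up to a common unit. Their joint support is therefore a finite subset of $U/H$ that $t$ maps to a translate of itself. The differences of its points are periodic, and hence zero.

Next, let $A'\subset U$ be a $t$-invariant subgroup that spans $U$, and let $\chi$ be a character of $A'$. Let $\OO=\CC[[U]]$ be the completed symmetric algebra. We embed $\QQ[A']$ in $\OO$ by $z^h\mapsto\chi(h)e^h$.

\smallskip
\noindent(C) \emph{For non-zero $d\in\QQ[A']$, a prime of height one in $\OO$ contains only finitely many of the elements $t^kd$.}
\smallskip

Indeed, $\OO$ is the completion of a Laurent polynomial ring containing $t^kd$ and $t^ld$. If these have a common factor in $\OO$, they have one in that ring. Their Newton polytopes then have parallel edges. Since no line is periodic, this happens for only finitely many values of $k-l$.

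\begin{lemma}\label{aniso}
No non-zero submodule of $V_i$ is isotropic.
\end{lemma}

\begin{proof}
Drop the index. By (D), we may assume that $U=H$. Fix a root $\alpha$ of $\Delta_K$ and put $F=\QQ(\alpha+\alpha^{-1})$. Decompose $H\otimes F=\Pi\oplus\Pi^\perp$, where $\Pi$ is the plane with eigenvalues $\alpha^{\pm1}$. The projection $\pi\colon H\to\Pi$ is injective, because $H$ is simple. So $z^h\mapsto e^{\pi h}$ embeds $\KK$ in the fraction field of $F[[\Pi]]$, compatibly with $t$ and the involution.

Let $B$ be the valuation ring of this field given by the order of vanishing at the origin. Its residue field $\kappa$ consists of the rational functions of degree zero. The involution acts trivially on $\kappa$.

Consider the chain complex $B\to B^{2g}\to B$ of $\hat S$. Both differentials vanish to first order at the origin. Their leading terms are the linear form $\pi$ and its $\omega$-dual vector, which lies in $\Pi\otimes\kappa$. So $H_1(\hat S;B)$ modulo torsion is a $t$-invariant lattice, and its reduction is $\Pi^\perp\otimes\kappa$. The reduced action of $t$ is the diagonal one, and the reduced form is $\omega$. A non-zero isotropic submodule of $V$ reduces to a non-zero, $t$-invariant, isotropic subspace $L_0\subset\Pi^\perp\otimes\kappa$.

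Extend scalars from $F$ to the splitting field $\tilde F$. Then $\kappa$ becomes $\tilde F(x)$, with $tx=\alpha^2x$. Write $L_0$ in reduced echelon form, in an eigenbasis of $\Pi^\perp$. An entry $r(x)$ outside the pivots satisfies $r(\alpha^2x)=(\beta/\gamma)\,r(x)$, where $\beta\ne\gamma$ are roots different from $\alpha^{\pm1}$. If $r\ne0$, then $\beta/\gamma=\alpha^{2k}$ for some integer $k\ne0$.

To exclude this, let $v(\beta)$ be the vector of logarithms of the normalised absolute values of $\beta$ at all places of $\tilde F$. The Galois group permutes the places, so the vectors of all the roots have the same Euclidean length. By (ii) and Kronecker's theorem, they are pairwise distinct, and in particular non-zero. The equation $v(\beta)-v(\gamma)=2k\,v(\alpha)$ then forces $v(\beta)=\pm v(\alpha)$, a contradiction.

So $L_0$ is a sum of eigenlines. It is defined over $\kappa$, and the automorphism in (iii) fixes $F$. Hence $L_0$ contains the eigenline of $\beta^{-1}$ along with that of $\beta$. These two lines pair non-trivially, so $L_0$ is not isotropic.
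\end{proof}

\begin{lemma}\label{local}
Let $(O,\mm)$ be a regular local ring of dimension $2g\ge4$. Give $\hat S$ a coefficient system in $O$ such that $\mm$ is generated by the elements $z^a-1$, with $a\in H_1(\hat S)$. Then $E=H_1(\hat S;O)$ is reflexive, and every linear form on $E$ takes its values in $\mm$. In particular, $E$ is not free.
\end{lemma}

\begin{proof}
The module of cycles $Z\subset\mm O^{2g}$ is a second syzygy of the residue field, so it has depth two. Linear forms on $Z$ extend to $O^{2g}$, because $\operatorname{Ext}^1(\mm,O)=0$. This gives the second claim. The coordinates of the boundary of the 2-cell also generate $\mm$. So $E=Z/O$ is locally free away from $\mm$, of rank $2g-2>0$. Its depth is at least two, and hence it is reflexive.
\end{proof}

\emph{Pairing the summands.}
By Lemma~\ref{aniso}, every submodule of $V_j$ is complemented by its orthogonal. So each $V_j$ is semisimple. A Lagrangian submodule of $\bigoplus V_j$ meets $V_1$ trivially. It therefore projects onto $V_1$ and embeds in $\bigoplus_{j\ne1}V_j$. Thus there are module maps $p_j\colon V_1\to V_j$ and $q_j\colon V_j\to V_1$ with $\sum_{j\ne1}q_jp_j=\mathrm{id}$.

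Take $A'=U$ and $\chi=1$. The modules $E_j=H_1(\hat S_j;\OO)$ are $t$-invariant. If $d$ clears the denominators of $p_j$ and $q_j$ with respect to these modules, then so does every $t^kd$. By (C), the maps are regular at every prime of height one.

Localise at the prime generated by $H_1\subset U$, and let $\mm$ be the maximal ideal. If $H_j=H_1$, then Lemma~\ref{local} applies to $E_j$. Otherwise $H_j\not\subset H_1$, so some $z^a-1$ is a unit and $E_j$ is free. All these modules are reflexive, so $p_j$ and $q_j$ restrict to maps between them. If $E_j$ is free, then $q_jp_j(E_1)\subset\mm E_1$, by Lemma~\ref{local}. By Nakayama's lemma, the sum of the remaining maps $q_jp_j$ is invertible. We conclude that $V_1$ embeds in the sum of those $V_j$, $j\ne1$, for which $H_j=H_1$.

The same holds for every index, so each of the subspaces $H_i\subset U$ occurs at least twice. On the other hand, their span has dimension $\frac12\sum\dim H_i$, by Lemma~\ref{lagr}(2). So each occurs exactly twice, and the distinct ones are independent. For a pair, say $H_1=H_2=H$, Lemma~\ref{lagr}(2) now gives $\omega_1=-\omega_2$. Moreover, there is an isomorphism $V_1\cong V_2$. By (D), applied to its graph, it is defined over $\Frac\QQ[H]$. From now on we take $U=H$.

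\smallskip
\emph{The integral modules.}
We show that $A_1=A_2$ inside $H$. By Trotter~\cite{Tr}, the triple $(A,t,\omega)$ determines the S-equivalence class, so this will finish the proof.

Choose a finitely generated $\ZZ[t^{\pm1}]$-module $A'\subset H$ that contains $A_1$ and $A_2$, and such that the isomorphism is defined over $\Frac\QQ[A']$. The group $A'/A_1$ is finite, since it is finitely generated and annihilated by an integer and by the primitive polynomial $\Delta_{K_1}$.

Suppose that $A_2\not\subset A_1$. Then $A'/A_1$ has a character $\chi$ of prime power order that is non-trivial on $A_2$. It is fixed by some power $\tau$ of $t$. Use $\chi$ to embed $\QQ[A']$ in $\OO$, and identify $V_1$ with $V_2$ over $\Frac\OO$. Since $\chi$ is trivial on $A_1$, the module $E_1=H_1(\hat S_1;\OO)$ is $\tau$-invariant. By Lemma~\ref{local}, it is reflexive and not free.

Let $N_k$ be the part of $M_{2,\infty}$ between $\tau^{-k}\hat S_2$ and $\tau^k\hat S_2$. Take $k$ large, so that $\chi$ is non-trivial on $N_k$. Since $\chi$ has prime power order, $H_*(M_{2,\infty};\CC_\chi)$ has finite dimension, by Casson and Gordon \cite[Lemma~4 and its corollary]{CG}. By Milnor duality, $H_2(M_{2,\infty};\CC_\chi)$ has the same dimension as $H_0$, so it vanishes. The complement of $N_k$ has no compact component, so $H_2(N_k;\CC_\chi)=0$ as well. The same holds for $\chi^{-1}$.

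It follows that the homology of $N_k$ over $\CC_\chi$ is concentrated in degree one. So $F_k=H_1(N_k;\OO)$ is a free module, and it embeds in $V_2\otimes\Frac\OO$. By duality, $H_1(N_k,\partial N_k;\CC_\chi)=0$. Nakayama's lemma then gives
\[F_k=\tau^{-k}E_2+\tau^kE_2,\]
where $E_2$ is the image of $H_1(\hat S_2;\OO)$.

Choose a non-zero $d\in\QQ[A']$ with $dE_1\subset E_2$ and $dE_2\subset E_1$. The element $\tau^kd$ has the same property for $E_1$ and $\tau^kE_2$. By (C), at any given prime of height one, $F_k$ agrees with $E_1$ for all large $k$. The modules $F_k$ increase with $k$ and $E_1$ is reflexive, so they all lie in $E_1$. Hence they stabilise. The limit is a free module that agrees with $E_1$ in codimension one. So $E_1$ is free, a contradiction.

Thus $A_2\subset A_1$, and $A_1=A_2$ by symmetry.\qed

\begin{remark}
We do not settle whether arbitrary concordant positive knots are isotopic. The proof of Theorem~\ref{T1} uses definiteness and the irreducibility of the torsion to obtain \eqref{balance}. It also recovers the diagram from the torsion, which does not record Hopf bands. Theorem~\ref{T2} has no such restrictions on the diagram, but it only recovers the S-equivalence class.
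\end{remark}

\end{document}
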